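\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Newman's conjecture modulo $3$ for colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman conjectured that the partition function $p(n)$ takes every value modulo every integer infinitely often. This is known for moduli prime to $6$, but it is not known whether $3\mid p(n)$ infinitely often. Let $p_r(n)$ count $r$-colored partitions. We prove that the analogue of Newman's conjecture modulo $3$ holds for at least one of $p_8$, $p_{16}$, $p_{32}$, and for at least a quarter of the functions in a three-parameter family of colored partition functions. We also prove that at least one of $p(n)$, $p_{25}(n)$, $p_{49}(n)$ is divisible by $3$ on a set of positive upper density, although none of them satisfies a congruence modulo $3$ on an arithmetic progression. We do not settle the conjecture for $p(n)$ itself.
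\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the number of ways to write $n$ as an unordered sum of positive integers. If each part may be given any one of $r$ colors, then we obtain the \emph{$r$-colored partition function} $p_r(n)$, with generating function
\[
\sum_{n=0}^{\infty}p_r(n)q^n=\prod_{n=1}^{\infty}(1-q^n)^{-r}.
\]
Thus $p_1=p$. We set $p_r(n)=0$ unless $n$ is a non-negative integer.

Say that an integer sequence \emph{satisfies Newman's conjecture modulo $M$} if it lies in each residue class modulo $M$ infinitely often. In 1960, Newman \cite{Newman} conjectured that $p(n)$ does so for every $M$. The case $M=2$ is due to Kolberg \cite{Kolberg} and Newman. Ahlgren and Boylan \cite{AB,AB2} treated the powers of all primes $\ell\geq 5$, and Choi \cite{Choi} has recently treated every $M$ prime to $6$. For $p_r(n)$ and primes $\ell\geq5$, see the work of Chahal, Maji and Patel \cite{CMP}.

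For $\ell\geq5$, these results begin by showing that a part of the generating function is congruent to a cusp form. The same step underlies the congruences of Ono \cite{Ono} and Treneer \cite{Treneer}. It also underlies the congruences of Atkin's type which Ahlgren, Allen and Tang \cite{AAT} found for $p(n)$ and which Dicks \cite{Dicks} found for $p_r(n)$.

This step is unavailable modulo $3$ when $3\nmid r$. The relevant modular form is $\sum p_r(n)q^{24n-r}$, and each of its exponents is in the same $3$-adic square class as the polar exponent $-r$. Radu \cite{Radu} proved that there is no congruence $p(An+B)\equiv0\pmod 3$, and Ahlgren and Kim \cite{AK} extended this to a class of forms which includes these generating functions. There are lower bounds for the number of values which are \emph{not} divisible by $3$ (see \cite{BGS}). However, we know of no $r$ prime to $3$ for which it has been shown that $3\mid p_r(n)$ infinitely often, nor of a proof that such an $r$ exists.

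Our first result shows that there is an $r$ prime to $3$ for which all three residues occur infinitely often.

\begin{theorem}\label{thm:main}
\
\begin{enumerate}
\item At least one of $p_8(n)$, $p_{16}(n)$, $p_{32}(n)$ satisfies Newman's conjecture modulo~$3$.
\item For every $n\geq0$ we have
\[
p_8(4n+1)\,p_8(16n+3)\,p_{16}(8n+2)\,p_{32}(4n+2)\equiv0\pmod 3.
\]
Consequently, at least one of the three functions is divisible by $3$ on a set of upper density $\geq 1/64$.
\end{enumerate}
\end{theorem}

The next result involves the partition function itself.

\begin{theorem}\label{thm:p}
As $X\to\infty$, the following estimates hold.
\begin{enumerate}
\item $\#\{n\leq X:\ 3\mid p(n)\,p_{25}(n)\}\gg \sqrt X/\log\log X$.
\item $\#\{n\leq X:\ 3\mid p(n)\,p_{25}(n)\,p_{49}(n)\}\gg X$.
\end{enumerate}
In particular, one of $p(n)$, $p_{25}(n)$ is divisible by $3$ infinitely often, and one of $p(n)$, $p_{25}(n)$, $p_{49}(n)$ is divisible by $3$ on a set of positive upper density.
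\end{theorem}

We obtain many more examples if the number of colors is allowed to depend on the part. Given $\br=(r_1,r_2,r_3)\in\Z^3$, define
\[
P_{\br}(q)=\sum_{n=0}^\infty p_{\br}(n)q^n:=\prod_{n=1}^\infty(1-q^{2n-1})^{-r_1}(1-q^{4n-2})^{-r_2}(1-q^{4n})^{-r_3},
\]
and let $s(\br):=4r_3-2r_2-r_1$. When $\br=(r,r,r)$, we have $p_{\br}=p_r$ and $s(\br)=r$.

\begin{theorem}\label{thm:family}
Fix an integer $s$. Among the triples $\br\in\{1,\dots,R\}^3$ with $s(\br)\equiv s\pmod{24}$, the proportion for which $p_{\br}(n)$ satisfies Newman's conjecture modulo $3$ is at least $\frac14-o(1)$ as $R\to\infty$.
\end{theorem}

The classes with $3\nmid s$ are the ones which correspond to the case $3\nmid r$ above.

\begin{remark}
These theorems fall short of Newman's conjecture modulo $3$ for $p(n)$. Each proof shows that a few functions cannot all fail, and it does not identify one which succeeds.
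\end{remark}

\begin{remark}
The proofs are short, and they use neither cusp forms nor Galois representations. Hecke operators give linear relations modulo $3$ between $p_r(n)$ for different values of $r$. We find enough relations to realize all four linear forms $x$, $y$, $x+y$, $x-y$ on $\F_3^2$, and we observe that one of these forms is onto on any set which is not contained in a line. Relations between different multipartition functions were used earlier by Judge, Keith and Zanello \cite{JKZ} to compare their densities of odd values.
\end{remark}

Section 2 collects the facts which we need about modular forms. In Section 3, we derive the relations modulo $3$. Section 4 contains the result which converts such relations into information about residue classes. We prove Theorems \ref{thm:main} and \ref{thm:family} in Section 5, and Theorem \ref{thm:p} in Section 6.

\section{Background}

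A general reference is \cite{Web}. Let $q:=e^{2\pi iz}$. For $g\in\Z((q))$, we write $\overline g\in\F_3((q))$ for its reduction modulo $3$. By a \emph{weakly holomorphic form} we mean a weakly holomorphic modular form of some weight $k\in\frac12\Z$ on some group $\Gamma_1(N)$ with $4\mid N$. If $\sum b(n)q^n$ is such a form and $A\geq1$, then so are
\begin{equation}\label{eq:ops}
\sum b(An)q^n\qquad\text{and}\qquad\sum_{n\equiv B\ (\mathrm{mod}\ A)}b(n)q^n,
\end{equation}
and the weight is unchanged.

Write
\[
\mathcal E(q):=\prod_{n=1}^\infty(1-q^n)=\sum_{n=0}^\infty e(n)q^n.
\]
Euler's pentagonal number theorem states that
\begin{equation}\label{eq:pent}
\mathcal E(q)=\sum_{m\in\Z}(-1)^mq^{m(3m-1)/2}.
\end{equation}
We have the usual forms $\eta=q^{1/24}\mathcal E(q)$, $\Delta=\eta^{24}$, $E_4=1+240\sum\sigma_3(n)q^n$, and
\[
j=E_4^3/\Delta=\sum_{n\geq-1}c(n)q^n.
\]
Since $E_4\equiv1$ and $\mathcal E(q)^3\equiv\mathcal E(q^3)\pmod 3$, for each $m\geq1$ we have
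\begin{equation}\label{eq:jm}
j^m\equiv\Delta^{-m}\equiv\sum_{n=0}^\infty p_{8m}(n)q^{3n-m}\pmod 3.
\end{equation}

We need two classical facts about Hecke operators. The first concerns weight $0$ (see \cite[Chapter 2]{Web}). For each $m\geq1$, the series
\begin{equation}\label{eq:faber}
j_m:=q^{-m}+\sum_{n\geq1}\Bigg(\sum_{d\mid(m,n)}\frac md\,c\Big(\frac{mn}{d^2}\Big)\Bigg)q^n
\end{equation}
belongs to $\Z[j]$. It is the image of $j-744$ under the normalized Hecke operator of index $m$.

The second concerns weight $-\frac12$, and is due to Atkin \cite{Atkin} (see also \cite{Ono2}). Let $a(N):=p\left(\frac{N+1}{24}\right)$, so that $\eta^{-1}=\sum a(N)q^{N/24}$. For each prime $Q\geq5$, we have
\begin{equation}\label{eq:atkin}
F_Q:=\sum_N\left(Q^3a(Q^2N)+Q\leg{-3N}{Q}a(N)+a\Big(\frac N{Q^2}\Big)\right)q^{N/24}\ \in\ \eta^{-1}\Z[j].
\end{equation}

Finally, we use the following two theorems.

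\begin{theorem}[Christol; see \cite{CKMR}]\label{thm:christol}
If $\sum_{n\geq0}b(n)q^n\in\F_3[[q]]$ is algebraic over $\F_3(q)$, then there are only finitely many distinct sequences $(b(3^tn+i))_{n\geq0}$ with $t\geq0$ and $0\leq i<3^t$.
\end{theorem}

\begin{theorem}[Bella\"iche, Green and Soundararajan {\cite[Theorem 1]{BGS}}]\label{thm:bgs}
Suppose that $\sum b(n)q^n\in\Z((q))$ is a weakly holomorphic form of weight $k\in\frac12\Z\setminus\Z$ which is non-zero modulo $3$. Then
\[
\#\{n\leq X:\ 3\nmid b(n)\}\gg\frac{\sqrt X}{\log\log X}.
\]
\end{theorem}

\section{Congruence relations modulo $3$}

We begin with the relations which lead to Theorem \ref{thm:main}.

\begin{proposition}\label{prop:8}
For every $n\geq0$, we have
\begin{align*}
p_{16}(8n+2)&\equiv p_8(4n+1)-p_8(16n+3)\pmod 3,\\
p_{32}(4n+2)&\equiv p_8(4n+1)+p_8(16n+3)\pmod 3.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:jm}, we have $\overline j=q^{-1}-q^2+O(q^5)$. Therefore
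\[
\overline j^{\,2}=q^{-2}+O(q)\qquad\text{and}\qquad\overline j^{\,4}=q^{-4}-q^{-1}+O(q^2).
\]
An element of $\F_3[\overline j]$ which is $O(q)$ must be zero. Comparing with \eqref{eq:faber}, we find that
\begin{equation}\label{eq:j2j4}
j^2\equiv j_2\qquad\text{and}\qquad j^4\equiv j_4-j\pmod 3.
\end{equation}

Let $N=12n+2$. By \eqref{eq:jm}, we have
\[
c(N)\equiv p_8(4n+1)\qquad\text{and}\qquad c(4N)\equiv p_8(16n+3)\pmod3.
\]
The coefficients of $q^{2N}$ in the first congruence of \eqref{eq:j2j4} give
\[
p_{16}(8n+2)\equiv 2c(4N)+c(N)\equiv c(N)-c(4N)\pmod3.
\]
Since $(4,N)=2$, the coefficients of $q^N$ in the second give
\[
p_{32}(4n+2)\equiv 4c(4N)+2c(N)-c(N)\equiv c(N)+c(4N)\pmod3.\qedhere
\]
\end{proof}

Next, for $r=25$ and $r=49$, let $a_r(N):=p_r\left(\frac{N+r}{24}\right)$, so that $\eta^{-r}=\sum a_r(N)q^{N/24}$.

\begin{proposition}\label{prop:25}
For every integer $N$, we have
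\begin{align}
a_{25}(N)&\equiv-a(25N)+\leg N5a(N)+a\Big(\frac N{25}\Big)\pmod 3,\label{eq:25}\\
a_{49}(N)&\equiv a(49N)+\left(\leg N7-1\right)a(N)+a\Big(\frac N{49}\Big)+a_{25}(N)\pmod 3.\label{eq:49}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:jm} and \eqref{eq:atkin}, the reduction of $F_Q$ is an $\F_3$-linear combination of the series $\eta^{-1-24i}$ with $i\geq0$. Such a combination is determined by its terms with negative exponent. With $w:=q^{-1/24}$, these terms are as follows modulo $3$:
\[
\begin{array}{c|c|c|c|c}
\eta^{-1}&\eta^{-25}&\eta^{-49}&F_5&F_7\\\hline
w&w^{25}+w&w^{49}+w^{25}-w&w^{25}+w&w^{49}-w
\end{array}
\]
Here we have used $p_r(1)=r$, $p_{49}(2)=1274$ and $\leg35=\leg37=-1$. It follows that
\[
\eta^{-25}\equiv F_5\qquad\text{and}\qquad\eta^{-49}\equiv F_7+\eta^{-25}-\eta^{-1}\pmod 3.
\]
We now compare coefficients, using $\leg{-3}5=-1$ and $\leg{-3}7=1$.
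\end{proof}

The last set of relations holds for every triple $\br$. Define
\[
\bv_1:=(-8,-4,-4),\qquad\bv_2:=(8,-12,-4),\qquad\bv_3:=(0,4,-4).
\]
Each $s(\bv_i)$ is divisible by $24$.

\begin{proposition}\label{prop:family}
For all $\br\in\Z^3$ and $n\geq0$, we have
\begin{align*}
p_{\br+\bv_1}(n)&\equiv p_{\br}(n)+p_{\br+\bv_3}(n-1)\pmod 3,\\
p_{\br+\bv_2}(n)&\equiv p_{\br}(n)-p_{\br+\bv_3}(n-1)\pmod 3.
\end{align*}
\end{proposition}

\begin{proof}
Let $\varphi(q):=\sum_{n\in\Z}q^{n^2}$ and $\psi(q):=\sum_{n\geq0}q^{n(n+1)/2}$. The product formulas for these series give
\[
\varphi(-q)^4=\frac{\mathcal E(q)^8}{\mathcal E(q^2)^4}=P_{\bv_1},\qquad
\varphi(q)^4=\frac{\mathcal E(q^2)^{20}}{\mathcal E(q)^8\mathcal E(q^4)^8}=P_{\bv_2},\qquad
\psi(q^2)^4=\frac{\mathcal E(q^4)^8}{\mathcal E(q^2)^4}=P_{\bv_3}.
\]
Let $u:=\sum_{n\text{ odd}}\sigma_1(n)q^n$. Legendre's formula for sums of four triangular numbers states that $q\psi(q^2)^4=u$. By Jacobi's four-square theorem, the coefficient of $q^n$ in $\varphi(q)^4$ is $8\sigma_1(n)$ for odd $n$, and is a multiple of $24$ for even $n>0$. Hence
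\[
qP_{\bv_3}=u,\qquad P_{\bv_1}\equiv1+u,\qquad P_{\bv_2}\equiv1-u\pmod 3.
\]
Multiplying by $P_{\br}$ gives the result.
\end{proof}

\section{The main technical result}

\begin{proposition}\label{prop:pencil}
Let $x=(x_n)$ and $y=(y_n)$ be sequences in $\F_3$. Suppose that none of the four sequences
\[
x,\qquad y,\qquad x+y,\qquad x-y
\]
is eventually constant. Then at least one of them takes every value in $\F_3$ infinitely often.
\end{proposition}

\begin{proof}
Let $\Omega\subseteq\F_3^2$ be the set of points which equal $(x_n,y_n)$ for infinitely many $n$. Then $(x_n,y_n)\in\Omega$ for all large $n$. Up to sign, the four sequences correspond to all of the non-zero linear forms on $\F_3^2$. By hypothesis, none of these forms is constant on $\Omega$. Thus $\Omega$ contains three points $\omega_1,\omega_2,\omega_3$ which do not lie on an affine line.

The differences $\omega_1-\omega_2$, $\omega_1-\omega_3$ and $\omega_2-\omega_3$ span three of the four one-dimensional subspaces of $\F_3^2$. Let $L$ be a linear form whose kernel is the fourth. Then $L(\omega_1)$, $L(\omega_2)$, $L(\omega_3)$ are distinct, so $L(\Omega)=\F_3$.
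\end{proof}

We check the hypothesis with the following lemma. It is a consequence of the known transcendence of $j$ over $\F_3(q)$ (see Voloch \cite{Voloch}), for which we include a short proof.

\begin{lemma}\label{lem:aperiodic}
Suppose that $g=\sum b(n)q^n\in\Z((q))$ is a weakly holomorphic form and that $\overline g$ is not constant. Then $b(n)$ is not eventually periodic modulo $3$.
\end{lemma}

\begin{proof}
Let $k$ be the weight of $g$. Then $h:=g^8E_4^{-2k}\in\Z((q))$ is a modular function on a congruence subgroup, so $j$ and $h$ are algebraically dependent over $\mathbb C$. Both have rational coefficients, so we may take the relation to be $\Phi(j,h)=0$, where the coefficients of $\Phi\in\Z[X,Y]$ have no common factor. In particular $\overline\Phi\neq0$.

The field $\F_3$ is algebraically closed in $\F_3((q))$. Therefore $\overline h=\overline g^{\,8}$ is transcendental over $\F_3$, and $\overline\Phi(X,\overline h)$ is a non-zero polynomial in $X$. It follows that $\overline j$ is algebraic over $\F_3(\overline g)$.

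Suppose that $b(n)$ is eventually periodic modulo $3$. Then $\overline g\in\F_3(q)$, so $\overline j$ is algebraic over $\F_3(q)$. By \eqref{eq:jm}, the same is true of $\overline{\mathcal E}$. By Theorem \ref{thm:christol}, there are only finitely many distinct sequences $(e(3^tn)\bmod3)_{n\geq0}$.

On the other hand, $3^t$ divides $m(3m-1)/2$ if and only if it divides $m$. By \eqref{eq:pent}, the least $n>0$ with $3\nmid e(3^tn)$ is therefore $(3^{t+1}-1)/2$. These sequences are thus all distinct, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:family}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_n$ and $y_n$ be the reductions of $p_8(4n+1)$ and $p_8(16n+3)$ modulo $3$. By Proposition \ref{prop:8}, the reductions of $p_{16}(8n+2)$ and $p_{32}(4n+2)$ are $x_n-y_n$ and $x_n+y_n$.

We have
\[
\sum p_8(n)q^n\equiv\mathcal E(q)\sum p(m)q^{9m}\pmod 3.
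\]
With \eqref{eq:pent}, this gives $p_8(1)\equiv-1$, $p_8(3)\equiv0$, $p_8(5)\equiv1$ and
\[
p_8(19)\equiv e(19)+e(10)+2e(1)\equiv1\pmod3.
\]
Thus $(x_0,y_0)=(-1,0)$ and $(x_1,y_1)=(1,1)$, and these vectors are linearly independent.

Let $\alpha,\beta$ be integers which are not both divisible by $3$. By \eqref{eq:ops}, the series
\[
g:=\sum_{N\equiv2\ (\mathrm{mod}\ 12)}\big(\alpha c(N)+\beta c(4N)\big)q^N
\]
is a weakly holomorphic form of weight $0$. By \eqref{eq:jm}, we have
\[
\overline g=\sum_{n\geq0}(\alpha x_n+\beta y_n)q^{12n+2}.
\]
The coefficient of $q^2$ or of $q^{14}$ is non-zero, so $\overline g$ is not constant. By Lemma \ref{lem:aperiodic}, the sequence $\alpha x+\beta y$ is not eventually constant. Proposition \ref{prop:pencil} now shows that one of
\[
p_8(4n+1),\qquad p_8(16n+3),\qquad p_{16}(8n+2),\qquad p_{32}(4n+2)
\]
lies in every class modulo $3$ infinitely often. This proves (1).

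The congruence in (2) holds because $xy(x-y)(x+y)=x^3y-xy^3$ vanishes on $\F_3^2$. Hence one of the four sequences is divisible by $3$ on a set of $n$ of upper density $\geq1/4$. Its argument is at most $16n+3$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We first show that $p_{\br}(n)$ is not eventually constant modulo $3$ if $\br\neq0$. Write $\br=3^t\br'$ with $\br'\not\equiv0\pmod3$, so that $P_{\br}(q)\equiv P_{\br'}(q^{3^t})\pmod 3$. Let $i$ be the least index with $3\nmid r_i'$. Modulo $3$, the factors of $P_{\br'}$ which belong to smaller indices are series in $q^3$. The coefficient of $q^{2^{i-1}}$ in $P_{\br'}$ is therefore congruent to $r_i'$. Thus $\overline{P_{\br}}$ has at least two non-zero terms. The claim follows on applying Lemma \ref{lem:aperiodic} to
\[
q^{-s(\br)}P_{\br}(q^{24})=\eta(24z)^{-r_1}\eta(48z)^{r_1-r_2}\eta(96z)^{r_2-r_3}.
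\]

Now let $\mathcal T$ be the set of $\br\in\{1,\dots,R\}^3$ with $s(\br)\equiv s\pmod{24}$. Then $\#\mathcal T\sim R^3/24$. For all but $O(R^2)$ of the triples $\br\in\mathcal T$, each of
\[
\br,\qquad\br+\bv_1,\qquad\br+\bv_2,\qquad\br+\bv_3
\]
belongs to $\mathcal T$. For such $\br$, let $x_n$ and $y_n$ be the reductions of $p_{\br}(n)$ and $p_{\br+\bv_3}(n-1)$. By Propositions \ref{prop:family} and \ref{prop:pencil} and the claim above, the function attached to one of these four triples satisfies Newman's conjecture modulo $3$. A given triple occurs in this list for at most four choices of $\br$, and the theorem follows.
\end{proof}

\section{The case of the partition function}

We now prove Theorem \ref{thm:p}. In this section all congruences are modulo $3$ unless another modulus is shown. We use the following fact repeatedly:
\begin{equation}\label{eq:three}
\text{if none of $x$, $y$, $x+y$ is divisible by $3$, then $y\equiv x$ and $x+y\equiv-x$.}
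\end{equation}

Let $N\equiv23\pmod{24}$ be a positive integer with $5\nmid N$, and set $\epsilon:=\leg N5$. By \eqref{eq:25}, we have
\begin{equation}\label{eq:A}
a_{25}(N)\equiv\epsilon a(N)-a(25N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:p}\,(1)]
If none of $a(N)$, $a(25N)$, $a_{25}(N)$ is divisible by $3$, then \eqref{eq:three} and \eqref{eq:A} give $a(25N)+\epsilon a(N)\equiv0$. By \eqref{eq:ops} applied to $\eta(24z)^{-1}$, the series
\[
\sum_{5\nmid N}\left(a(25N)+\leg N5a(N)\right)q^N=q^{-1}+\cdots
\]
is a weakly holomorphic form of weight $-\frac12$. It is non-zero modulo $3$. By Theorem \ref{thm:bgs}, there are $\gg\sqrt X/\log\log X$ positive integers $N\leq X/2$ for which
\[
3\mid a(N)\,a(25N)\,a_{25}(N).
\]
These are values of $p$ and $p_{25}$ at arguments which are at most $X$ when $X$ is large. Each argument arises from at most three values of $N$, and the result follows.
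\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}\,(2)]
Assume in addition that $\leg N7=1$. We have $\leg{49N}5=\epsilon$ and $\leg{25N}7=1$, so Proposition \ref{prop:25} gives
\begin{align}
a_{25}(25N)&\equiv a(N)-a(625N),\label{eq:B}\\
a_{25}(49N)&\equiv\epsilon a(49N)-a(1225N),\label{eq:C}\\
a_{49}(N)&\equiv a(49N)+a_{25}(N),\label{eq:D}\\
a_{49}(25N)&\equiv a(1225N)+a_{25}(25N).\label{eq:E}
\end{align}
Ten values of $a$, $a_{25}$ and $a_{49}$ appear in \eqref{eq:A}--\eqref{eq:E}. Suppose that none of them is divisible by $3$, so that \eqref{eq:three} applies to each of the five relations. From \eqref{eq:D} and \eqref{eq:A}, we obtain
\[
a(49N)\equiv a_{25}(N)\equiv-\epsilon a(N).
\]
From \eqref{eq:C}, we then obtain
\[
a(1225N)\equiv-\epsilon a(49N)\equiv a(N).
\]
However, \eqref{eq:E} and \eqref{eq:B} give
\[
a(1225N)\equiv a_{25}(25N)\equiv-a(N).
\]
Hence $3\mid a(N)$, which is a contradiction.

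Write $N=24n-1$. The conditions on $N$ say that $n\not\equiv4\pmod5$ and $n\equiv1,3,4\pmod7$. We have shown that for every such $n\geq1$, the prime $3$ divides at least one of
\begin{gather*}
p(n),\quad p(25n-1),\quad p(49n-2),\quad p(625n-26),\quad p(1225n-51),\\
p_{25}(n+1),\quad p_{25}(25n),\quad p_{25}(49n-1),\quad p_{49}(n+2),\quad p_{49}(25n+1).
\end{gather*}
There are $\frac{12}{35}\cdot\frac X{1225}+O(1)$ such integers $n\leq X/1225$. For these, all of the arguments are at most $X$, and each argument arises from at most ten values of $n$. This completes the proof.
\end{proof}

\end{document}
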